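# A short proof of the Verbeken–Ginis theorem on Markov chains with two random states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbeken and Ginis determined the eigenvalue region of a family of Markov chains on $2q$ states with randomness confined to two states. We give a short, self-contained proof of their full theorem, uniformly in $q\ge2$. Star-shapedness follows from one polynomial identity. The sharp bound on the modulus follows from three elementary moves on pairs of complex logarithms. No classification of boundary contacts, lattice-point lemma or perturbation of eigenvalues is needed.

## 1. Introduction

### 1.1 The theorem

Fix $q\ge2$. The chain has states $A_0,\dots,A_{q-1},B_0,\dots,B_{q-1}$. For $j<q-1$, the transitions $A_j\to A_{j+1}$ and $B_j\to B_{j+1}$ have probability one. From $A_{q-1}$ the chain moves to $A_0$ with probability $a$ and to $B_0$ with probability $1-a$. From $B_{q-1}$ it moves to $B_0$ with probability $b$ and to $A_j$ with probability $(1-b)p_j$. Here $a,b\in[0,1]$, and $p=(p_0,\dots,p_{q-1})$ is a probability vector.

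Let $B(a,b,p)$ be the transition matrix, and let $\Sigma_q$ be the set of all eigenvalues of all these matrices. The matrices are stochastic, so $\Sigma_q$ lies in the closed unit disk and is symmetric about the real axis. With $e_0,\dots,e_{q-1}$ the standard basis vectors, put
$$U_q=B(1,1,e_0),\qquad U_L=B(0,0,e_{2q-L})\quad(q<L\le2q).$$
The *balanced* matrices are
$$B(c,c,p)=cU_q+(1-c)\sum_jp_jU_{2q-j}.\tag{1}$$

A *Farey fraction* is a reduced fraction with denominator at most $2q$. A *cell* is an open interval $(h/k,\,h'/k')\subset(0,\frac12)$ between consecutive Farey fractions. The *first cell* is $(0,\frac1{2q})$. Every cell satisfies [2, Theorems 28 and 30]
$$kh'-hk'=1,\qquad k+k'>2q.\tag{2}$$
For a given cell put
$$n=\lceil q/k\rceil,\qquad n'=\lceil q/k'\rceil,\qquad M=nk,\qquad N=n'k'.$$
Then $q\le M,N\le2q$, and by (2) at most one of $M,N$ equals $q$. Define
$$(\mu,\mu')=\begin{cases}(n,\;n')&\text{if }M,N>q,\\ (n,\;n'/2)&\text{if }M=q,\\ (n/2,\;n')&\text{if }N=q.\end{cases}$$
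For $x$ in the cell, the angles
$$\alpha=2\pi\mu(kx-h),\qquad\beta=2\pi\mu'(h'-k'x)$$
are positive. The *radius equation* is
$$\rho^{\mu'k'}\sin\alpha+\rho^{\mu k}\sin\beta=\sin(\alpha+\beta).\tag{3}$$
For $M,N>q$ this is the base-edge equation of [8]. Otherwise it is the lateral-edge equation of [8], with the names $\alpha,\beta$ interchanged when $N=q$.

Finally, put $\rho_q=1$ for even $q$. For odd $q$, let $\rho_q\in(0,1)$ be the unique nonnegative root of
$$(2q-1)\rho^{q+1}+(q+1)\rho^{2q-1}=q-2.\tag{4}$$

**Theorem** (Verbeken and Ginis [8, Theorem 1.1]). *Let $q\ge2$.*

**(i)** *On every cell but the first, (3) has a unique solution $\rho=r_q(x)\in(0,1)$, and $r_q$ is real-analytic there. Put $r_q=1$ at the Farey fractions in $[\frac1{2q},\frac12)$, and $r_q(\frac12)=\rho_q$. Then $r_q$ is continuous on $[\frac1{2q},\frac12]$.*

**(ii)** *The region is given by*
$$\Sigma_q\cap\{\operatorname{Im}\lambda\ge0\}=[-1,1]\cup\{\rho e^{2\pi ix}:\tfrac1{2q}\le x<\tfrac12,\ 0<\rho\le r_q(x)\}.$$
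*Its points on the unit circle are exactly the roots of unity of order at most $2q$.*

**(iii)** *Its boundary is given by*
$$\partial\Sigma_q\cap\{\operatorname{Im}\lambda\ge0\}=[0,1]\cup[0,e^{i\pi/q}]\cup\{r_q(x)e^{2\pi ix}:\tfrac1{2q}<x<\tfrac12\}\cup[-1,-\rho_q].$$

**(iv)** *Every point of $\Sigma_q$ is an eigenvalue of a convex combination of $U_q$ and two of $U_{q+1},\dots,U_{2q}$. Every point of $\partial\Sigma_q$ is an eigenvalue of a convex combination of two of $U_q,\dots,U_{2q}$. For $x$ in a cell other than the first, $r_q(x)e^{2\pi ix}$ is an eigenvalue of*
$$(1-t)U_M+tU_N,\qquad t=\frac{r_q(x)^{\mu'k'}\sin\alpha}{\sin(\alpha+\beta)}\in(0,1).\tag{5}$$

### 1.2 Earlier work

Karpelevič [4] determined the eigenvalue region of all stochastic matrices of a given order, and Ito [3] restated the result concisely. Kirkland, Laffey and Šmigoc [6] gave a trigonometric equation for its boundary radius. Kirkland [5] treated stochastic Leslie matrices, which have one random state. Dubuc and Malik [1] related convex hulls of powers to Farey fractions. Vagenende, Verbeken and Guerry [7] proved star-shapedness for several classes by an averaging that does not preserve deterministic transitions.

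The only earlier proof of the theorem that I know is the original one [8]. For a boundary eigenvalue, it classifies the last intersection of a parabola with a polygon, derives supporting lines by perturbation, and identifies the Farey cell through a lattice-point lemma. It then fills the region by interior approximation and connectedness. This works for $q\ge3$, and $q=2$ is computed separately.

### 1.3 What is new

The statement is due to [8]. The contribution here is a simpler proof, with three changes.

1. **The upper bound is proved directly for every eigenvalue** (Sections 4 and 5). Its main step is a shear inequality with a three-line proof. The arithmetic reduces to the one-line estimate (11). This replaces the contact classification and phase comparison of [8, Section 3], and the lattice lemma of [8, Appendix A]. The same bound yields the excluded sector and the restriction on unit-circle points.

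2. **Smaller radii are realized by an explicit identity** (Section 3). This replaces the approximation and connectedness arguments [8, Lemma 2.4 and Theorem 4.3], and requires no knowledge of the boundary.

3. **The case $q=2$ is not special**, so [8, Appendix B] is not needed.

From [8] I keep the elementary reductions of Section 2, the reading of (3) as a chord through $1$, and the endpoint calculation. Dividing the polygon of powers by a square root, and the convexity of a line in logarithmic polar coordinates, are also used in [8]. The latter appears in [9, 10] as well. All of these are proved again below. The only result quoted without proof, beyond basic calculus and plane convexity, is (2).

## 2. The eigenvalue equation

Write $p(X)=\sum_jp_jX^j$. The deterministic transitions force a right eigenvector for $\lambda$ to have entries $\lambda^jy$ at $A_j$ and $\lambda^jy'$ at $B_j$. The two remaining equations are
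$$(\lambda^q-a)y=(1-a)y',\qquad(\lambda^q-b)y'=(1-b)p(\lambda)y.$$
So the eigenvalues of $B(a,b,p)$ are the zeros of
$$\chi(X)=(X^q-a)(X^q-b)-(1-a)(1-b)p(X).$$

Call a polynomial *admissible* if it vanishes at $1$ and has the form
$$(X^q-c)^2-G(X),$$
where $0\le c\le1$ and $G$ has nonnegative coefficients and degree less than $q$. The polynomial $\chi$ is admissible, with
$$c=\tfrac12(a+b),\qquad G(X)=\tfrac14(a-b)^2+(1-a)(1-b)p(X).$$
Conversely, an admissible polynomial has $G(1)=(1-c)^2$. Hence $G(X)=(1-c)^2p(X)$ for some probability vector $p$, and the polynomial is the $\chi$ of $B(c,c,p)$.

Thus $\Sigma_q$ is the set of zeros of admissible polynomials, and each of its points is an eigenvalue of a balanced matrix. For $\lambda\ne0$ put $z=1/\bar\lambda$. Conjugating $\chi(\lambda)=0$ and multiplying by $z^{2q}$ shows that $\lambda$ is an eigenvalue of $B(c,c,p)$ exactly when
$$(1-cz^q)^2=(1-c)^2\sum_jp_jz^{2q-j}.\tag{6}$$

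Substitution in $\chi$ or in (6) gives four realizations. In them $c,t\in[0,1]$ and $q<L,L'\le2q$.

- **(R1)** If $\lambda^q\in[-1,1]$, then $\lambda$ is an eigenvalue of $cU_q+(1-c)U_{2q}$ with $c=(1+\lambda^q)/2$.
- **(R2)** A root of unity of order $k\le2q$ is an eigenvalue of $U_{k\lceil q/k\rceil}$.
- **(R3)** If $1=(1-t)z^L+tz^{L'}$, then $\lambda$ is an eigenvalue of $(1-t)U_L+tU_{L'}$.
- **(R4)** If $1=cz^q+(1-c)w$ and $w^2=z^L$, then $\lambda$ is an eigenvalue of $cU_q+(1-c)U_L$.

**Lemma 1.** *Every $\lambda\in\Sigma_q$ is an eigenvalue of a convex combination of $U_q$ and two of $U_{q+1},\dots,U_{2q}$.*

*Proof* (as in [8]). If $\lambda^q=1$, use $U_q$. Otherwise $\lambda$ is an eigenvalue of $B(c,c,p)$ exactly when $c<1$ and
$$\Gamma(c):=\Big(\frac{\lambda^q-c}{1-c}\Big)^2=p(\lambda).$$
So the curve $\Gamma$ meets $K=\operatorname{conv}\{1,\lambda,\dots,\lambda^{q-1}\}$. Since $|\Gamma(c)|\to\infty$ as $c\uparrow1$, it also meets $\partial K$. Every point of $\partial K$ is a convex combination of two of the listed powers, even if $K$ is degenerate. Take $p$ supported on these two indices and apply (1). ∎

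## 3. Smaller radii

**Lemma 2.** *If $\lambda\in\Sigma_q$ and $\pi/q\le\operatorname{Arg}\lambda<\pi$, then $t\lambda\in\Sigma_q$ for $0<t\le1$.*

*Proof.* Let $\lambda$ be a zero of the admissible polynomial $(X^q-c_0)^2-G_0(X)$. Then $\zeta=t\lambda$ is a zero of
$$F(X)=(X^q-c)^2-G(X),\qquad c=t^qc_0,\quad G(X)=t^{2q}G_0(X/t).$$
Put $\varepsilon=F(1)$. Since $c\le c_0$ and $0\le G(1)\le G_0(1)$, we have $0\le\varepsilon\le(1-c)^2$.

The arguments of $1,\zeta,\dots,\zeta^q$ advance in steps smaller than $\pi$ through a total angle of at least $\pi$. These points therefore lie in no open half-plane bounded by a line through $0$, so $0$ is in their convex hull. In other words, there is a polynomial $D=dX^q+D_0$ with nonnegative coefficients such that
$$\deg D_0<q,\qquad D(1)=1,\qquad D(\zeta)=0.$$
Put $c_1=c+\varepsilon d/2$, which lies in $[c,1]$. Then
$$F-\varepsilon D=(X^q-c_1)^2-\big(G+\varepsilon D_0+c_1^2-c^2\big).$$
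This polynomial vanishes at $1$, so it is admissible. It also vanishes at $\zeta$. ∎

## 4. Linked pairs

Call two complex numbers $V,W$ *linked*, and write $V\sim W$, if

- one has imaginary part in $(0,\pi)$ and the other in $(-\pi,0)$, and
- the segment $[e^V,e^W]$ meets the ray $[1,\infty)$.

This relation is symmetric and is preserved by conjugating both numbers. We use two descriptions of it.

**By an inequality.** Let $V=u+i\alpha$ and $W=u'-i\beta$, where in this section $\alpha,\beta$ are arbitrary positive numbers. We have
$$(e^{-u}\sin\beta)\,e^V+(e^{-u'}\sin\alpha)\,e^W=\sin(\alpha+\beta).\tag{7}$$
If $\alpha,\beta<\pi$, dividing by the sum of the two coefficients gives the point where $[e^V,e^W]$ crosses the real axis. Hence
$$V\sim W\iff\alpha+\beta<\pi\ \text{ and }\ e^{-u'}\sin\alpha+e^{-u}\sin\beta\le\sin(\alpha+\beta).\tag{8}$$
For a linked pair, equality holds in (8) exactly when the segment passes through $1$.

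**By convex sets.** For $\sigma\in\mathbb R$ consider the half-plane
$$H_\sigma=\{\zeta:\operatorname{Re}\zeta+\sigma\operatorname{Im}\zeta\ge1\}.$$
It meets the real axis in $[1,\infty)$. Let $\Omega_\sigma$ be the set of principal logarithms of its points:
$$\Omega_\sigma=\{u+i\varphi:\ |\varphi-\arctan\sigma|<\pi/2,\ \ u\ge-\log(\cos\varphi+\sigma\sin\varphi)\}.$$
Since $-\log\cos$ is convex, $\Omega_\sigma$ is convex. It contains $0$ and is stable under adding nonnegative reals.

Two numbers whose imaginary parts have opposite signs are linked exactly when they lie in a common $\Omega_\sigma$. Indeed, if they do, then $[e^V,e^W]$ crosses the real axis inside $H_\sigma$. Conversely, if they are linked, take $\partial H_\sigma$ parallel to that segment.

**Lemma 3** (three moves). *Suppose $V\sim W$.*

- **Shrink.** *If $0<\tau\le1$, then $\tau V\sim W$.*
- **Slide.** *If $0\le\operatorname{Re}V\le\operatorname{Re}V'$ and $0<\operatorname{Im}V'/\operatorname{Im}V\le1$, then $V'\sim W$.*
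- **Shear.** *If $\operatorname{Im}(V+W)/\operatorname{Im}V>0$, then $V+W\sim2W$.*

*Proof.* Choose $\Omega_\sigma$ containing $V$ and $W$. It contains $\tau V$ by convexity, which gives the first move. For the second, take $\tau=\operatorname{Im}V'/\operatorname{Im}V$. Then $V'-\tau V$ is a nonnegative real, so $V'\in\Omega_\sigma$.

For the third, conjugate if necessary, so that $V=u+i\alpha$ and $W=u'-i\beta$ with $\alpha>\beta>0$. The pair $V+W,\,2W$ has angles $\alpha-\beta$ and $2\beta$, whose sum is still $\alpha+\beta<\pi$. Put $y=e^{-u'}$. By (8),
$$\begin{aligned}
y^2\sin(\alpha-\beta)+ye^{-u}\sin2\beta
&=2y\cos\beta\,(y\sin\alpha+e^{-u}\sin\beta)-y^2\sin(\alpha+\beta)\\
&\le(2y-y^2)\sin(\alpha+\beta)\\
&\le\sin(\alpha+\beta).
\end{aligned}$$
This is (8) for the new pair. ∎

## 5. The upper bound

Fix $x$ in a cell, possibly the first, and let $\lambda=\rho e^{2\pi ix}$ with $0<\rho\le1$. Then $z=1/\bar\lambda=e^\omega$, where $\omega=-\log\rho+2\pi ix$. Let
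$$\mathcal L=\{m\omega-2\pi il:\ m,l\in\mathbb Z,\ q\le m\le2q\}$$
be the set of all logarithms of $z^q,\dots,z^{2q}$. Since $x$ is not a Farey fraction, no element of $\mathcal L$ is real. Equivalently, none of these powers is a positive real number.

**Lemma 4.** *If $\lambda\in\Sigma_q$, there are $P,Q\in\mathcal L$ such that either*

**(A)** $P\sim Q$, *or*

**(B)** $e^P=z^q$ *and* $P\sim Q/2$.

*Proof.* Let $C=\operatorname{conv}\{z^q,\dots,z^{2q}\}$. Suppose first that $C$ meets $[1,\infty)$. The largest real point of $C$ lies on $\partial C$, hence on a segment joining two of the powers. Neither power is a positive real, so they lie strictly on opposite sides of the real axis. Their principal logarithms satisfy (A).

Now suppose that $C$ misses $[1,\infty)$. Choose $c,p$ satisfying (6). Since $z^q\ne1$, we have $c<1$. Put $w=(1-cz^q)/(1-c)$, so that
$$1=cz^q+(1-c)w,\qquad w^2=\sum_jp_jz^{2q-j}\in C.$$
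If $c=0$ or $z^q$ were a negative real, then $w$ and $w^2$ would lie in $[1,\infty)$, which is excluded. So $z^q$ and $w$ lie strictly on opposite sides of the real axis, on a line through $1$. This line is $\partial H_\sigma$ for some $\sigma$.

The point $w\in H_\sigma$ is a convex combination of the points $z^L/w$ with $q<L\le2q$. Hence one of these lies in $H_\sigma$. Let $P,W,V\in\Omega_\sigma$ be the principal logarithms of $z^q$, of $w$, and of this point $z^L/w$, respectively. Put $Q=V+W$. Then $Q\in\mathcal L$, and $Q/2\in\Omega_\sigma$ by convexity.

Suppose $\operatorname{Im}Q$ and $\operatorname{Im}W$ had opposite signs. Then $\operatorname{Im}V=\operatorname{Im}Q-\operatorname{Im}W$ would have the sign of $\operatorname{Im}Q$. We would get $V\sim W$, and shearing would give $Q\sim2W$. The segment $[z^L,w^2]\subseteq C$ would then meet $[1,\infty)$, a contradiction.

So $\operatorname{Im}Q$ has the sign of $\operatorname{Im}W$, which is opposite to that of $\operatorname{Im}P$. As $P$ and $Q/2$ lie in $\Omega_\sigma$, (B) holds. ∎

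The endpoints of the cell give two numbers
$$E=k\omega-2\pi ih,\qquad E'=k'\omega-2\pi ih'.$$
Their real parts are nonnegative, and $\operatorname{Im}E>0>\operatorname{Im}E'$. With the angles $\alpha,\beta$ of Section 1,
$$\mu E=-\mu k\log\rho+i\alpha,\qquad\mu'E'=-\mu'k'\log\rho-i\beta.\tag{9}$$

**Proposition 5.** *If $\lambda\in\Sigma_q$, then $\mu E\sim\mu'E'$.*

*Proof.* By (2), every $(m,l)\in\mathbb Z^2$ is an integer combination of $(k,h)$ and $(k',h')$. If $q\le m\le2q$, then $0<m<k+k'$, so exactly one of the two coefficients is positive. Hence an element $m\omega-2\pi il$ of $\mathcal L$ in the upper half-plane has the form
$$fE-gE',\qquad f\ge1,\quad g\ge0,\quad m=fk-gk',\tag{10}$$
with integers $f,g$. Here $fk\ge q$, so $f\ge n$.

Such an element has nonnegative real part. In any linked pair we may therefore slide it to $fE$ and then shrink it to $nE$. Symmetrically, an element of $\mathcal L$ in the lower half-plane may be replaced by $n'E'$. The same two moves replace half of an element of $\mathcal L$ by $nE/2$ or $n'E'/2$, respectively.

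In case (A) of Lemma 4 this gives $nE\sim n'E'$. Shrinking proves the claim, since $\mu\le n$ and $\mu'\le n'$.

In case (B), assume $\operatorname{Im}P>0$. The other case is identical with primed and unprimed letters exchanged. Write $P=fE-gE'$ as in (10), with $m=q$. After replacing $Q/2$, we have
$$fE-gE'\sim\tfrac12n'E'.$$
If $g=0$, then $q=fk$. So $f=n$ and $M=q$, and this relation is the claim. If $g\ge1$, then by (2)
$$(g+1)k'=fk+k'-q>q,\qquad\text{so}\qquad n'\le g+1\le2g.\tag{11}$$
We can therefore slide $fE-gE'$ to obtain
$$fE-\tfrac12n'E'\sim\tfrac12n'E'.$$
Shearing gives $fE\sim n'E'$, and shrinking gives $\mu E\sim\mu'E'$. ∎

## 6. Proof of the theorem

**Part (i).** Take a cell other than the first, so that $k\ge3$ and $k'\ge2$. We claim that
$$2\mu'<k\quad\text{and}\quad2\mu<k',\tag{12}$$
with the single exception that $2\mu=k'$ when $k'=2$ and $q$ is odd.

If $n\ge2$, then $2(n-1)k\le2q-2\le k+k'-3$ by (2). Hence
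$$k'\ge(2n-3)k+3\ge4n-3>2n.$$
In the same way, $n'\ge2$ gives $k>2n'$. If $n'=1$, then $2n'<k$. If $n=1$, then $2n<k'$ unless $k'=2$. In that last case $\mu=\frac12$ for even $q$ and $\mu=1$ for odd $q$. This proves the claim.

As $x$ crosses the cell, $(\alpha,\beta)$ moves affinely from $(0,\,2\pi\mu'/k)$ to $(2\pi\mu/k',\,0)$. So $\alpha+\beta<\pi$ inside the cell, also in the exceptional case. As $\rho$ runs from $0$ to $1$, the left side of (3) increases from $0$ to
$$\sin\alpha+\sin\beta>\sin(\alpha+\beta)>0,$$
with positive derivative for $\rho>0$. This gives a unique root $r_q(x)\in(0,1)$. It is real-analytic by the implicit function theorem.

At each endpoint of the cell, apart from $\frac12$ for odd $q$, one angle tends to $0$. By (12), the other tends to some $\gamma\in(0,\pi)$. Every limit point $\rho\in[0,1]$ of $r_q(x)$ then satisfies $\rho^\kappa\sin\gamma=\sin\gamma$, where $\kappa$ is $\mu k$ or $\mu'k'$. Hence $r_q(x)\to1$.

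For odd $q$ and $h'/k'=\frac12$, (2) gives $h/k=(q-1)/(2q-1)$. So $\mu=1$ and $\mu'=(q+1)/2$. With $2\pi x=\pi-\delta$, equation (3) becomes
$$\rho^{q+1}\sin\big((2q-1)\delta\big)+\rho^{2q-1}\sin\big((q+1)\delta\big)=\sin\big((q-2)\delta\big).$$
Divide by $\delta$ and let $\delta\downarrow0$. Every limit point of $r_q(x)$ satisfies (4), so $r_q(x)\to\rho_q$.

**Part (ii).** By (R1) and the unit-disk bound, the real points of $\Sigma_q$ form $[-1,1]$. Now let $\lambda=\rho e^{2\pi ix}$ with $0<\rho\le1$ and $0<x<\frac12$.

*If $x$ is a Farey fraction*, then $x\ge\frac1{2q}$. The radius $1$ is attained by (R2), and all smaller radii by Lemma 2.

*If $x$ lies in the first cell*, then $(\mu,\mu')=(q,\frac12)$ and
$$\alpha+\beta=2\pi qx+\pi(1-2qx)=\pi.$$
By (8), $\mu E$ and $\mu'E'$ are not linked. So $\lambda\notin\Sigma_q$ by Proposition 5.

*If $x$ lies in any other cell*, then by (8) and (9) the relation $\mu E\sim\mu'E'$ is equivalent to $\rho\le r_q(x)$. So Proposition 5 excludes every larger radius. At $\rho=r_q(x)$, identity (7) reads
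$$1=(1-t)e^{\mu E}+te^{\mu'E'},$$
with $t$ as in (5). If $M,N>q$, the two exponentials are $z^M$ and $z^N$. Otherwise one is $z^q$ and the other is a square root of $z^{\max(M,N)}$. By (R3) or (R4), $\lambda$ is an eigenvalue of $(1-t)U_M+tU_N$. Lemma 2 supplies all smaller radii.

This proves the formula for the region. The unit-circle statement follows because $r_q<1$ inside the cells.

**Part (iii).** Extend $r_q$ by $r_q(1-x)=r_q(x)$. By (ii) and conjugation, $\Sigma_q=R\cup[-1,1]$, where
$$R=\{\rho e^{2\pi ix}:\tfrac1{2q}\le x\le1-\tfrac1{2q},\ 0\le\rho\le r_q(x)\}.$$
By (i), $r_q$ is positive and continuous. So $R$ is compact, and $\partial R$ consists of the curve $\rho=r_q(x)$ and the two segments $[0,e^{\pm i\pi/q}]$. Adjoining a line segment to a closed set creates no new interior points. Therefore
$$\partial\Sigma_q=\partial R\cup\big([-1,1]\setminus R\big)=\partial R\cup[0,1]\cup[-1,-\rho_q].$$

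**Part (iv).** The first assertion is Lemma 1, and (5) was proved in part (ii). By (iii), the other boundary points in the closed upper half-plane are of two kinds. Real points and points of $[0,e^{i\pi/q}]$ are covered by (R1). Roots of unity of order at most $2q$ are covered by (R2). The same real matrices realize the conjugate points. ∎

## 7. Complements

The list of main conclusions in [8] contains four further statements. Each now takes a few lines.

**Star-shapedness.** By (ii) and conjugation, $\Sigma_q$ contains the segment from $0$ to each of its points.

**Balancing preserves the characteristic polynomial.** The eigenvector calculation of Section 2 holds for arbitrary complex $a,b,p_j$. Near $(a,b,p)=(0,0,e_0)$, the monic polynomial $\chi$ has $2q$ simple zeros, so it equals $\det(XI-B(a,b,p))$. Both are polynomial in the parameters, so they agree everywhere. By Section 2, every $B(a,b,p)$ thus has the characteristic polynomial of a balanced matrix.

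**The numbers two and three in (iv) are sharp.** The matrices $U_L$ have finitely many eigenvalues, so they do not realize all of $\partial\Sigma_q$.

Next fix an irrational $x\in(\frac1{2q},\frac12)$. Suppose that $\rho e^{2\pi ix}$, with $\rho>0$, is an eigenvalue of a convex combination of two of $U_q,\dots,U_{2q}$. By (6), for some $L,L'\in\{q+1,\dots,2q\}$,
$$1\in[z^L,z^{L'}]\qquad\text{or}\qquad1\in[z^q,\ \pm\rho^{-L/2}e^{\pi iLx}].$$
The endpoints of these segments are nonreal, with arguments independent of $\rho$. By the equality case of (8), each of these finitely many conditions holds for at most one $\rho$. But by (ii) a whole interval of radii is attained, so two matrices do not always suffice.

**The region is smaller than the Karpelevič region of order $2q$.** The average of the identity and a cyclic permutation matrix of order $2q$ has the eigenvalue $(1+e^{i\pi/q})/2$. Its argument is $\pi/(2q)$, so by (ii) it is not in $\Sigma_q$.

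## References

1. S. Dubuc and A. Malik, Convex hull of powers of a complex number, trinomial equations and the Farey sequence, *Numer. Algorithms* 2 (1992), 1–32.
2. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press, Chapter III.
3. H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 267 (1997), 241–246.
4. F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 361–383.
5. S. Kirkland, An eigenvalue region for Leslie matrices, *SIAM J. Matrix Anal. Appl.* 13 (1992), 507–529.
6. S. Kirkland, T. Laffey and H. Šmigoc, The Karpelevič region revisited, *J. Math. Anal. Appl.* 490 (2020), 124332; arXiv:2005.02452.
7. B. Vagenende, B. Verbeken and M.-A. Guerry, Star-convexity of the eigenvalue regions for stochastic matrices and certain subclasses, *Mathematics* 13 (2025), 2038.
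8. B. Verbeken and V. Ginis, The eigenvalue region of a family of Markov chains with randomness confined to two states, arXiv:2609.31768 (2026).
9. B. Verbeken and V. Ginis, On the spectral region of $n$-cycle stochastic matrices, arXiv:2606.10143 (2026).
10. B. Verbeken and V. Ginis, A proof of the Karpelevič theorem via invariant polygons, arXiv:2609.26058 (2026).
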